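# A short proof of the factorization of split $k$-Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denton proved that a $k$-Schur function factors over the connected components of the $k$-boundary of its core. We deduce this from one observation: every core occurring in a product of two $k$-Schur functions is contained in the shape formed by placing the two given cores corner to corner. The same observation gives the $k$-rectangle property.

## 1. Introduction

Fix $k\ge 1$ and put $n=k+1$. Diagrams are drawn in the English convention. We write $\lambda'$ for the conjugate of a partition $\lambda$, $\ell(\lambda)$ for its number of parts, and $\lambda\cup\mu$ for the partition whose parts are those of $\lambda$ and $\mu$ together.

A *core* is a partition with no hook of length $n$. The *boundary* $\partial\kappa$ of a core $\kappa$ is its set of cells of hook length at most $k$. Let $\mathfrak p(\kappa)$ be the sequence of row lengths of $\partial\kappa$. The map $\mathfrak p$ is a bijection from cores to $k$-bounded partitions, that is, partitions with all parts at most $k$ [LM05].

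As in [D], the $k$-Schur functions $s^{(k)}_\lambda$ are the basis of $\mathbb Z[h_1,\dots,h_k]$ defined by the $k$-Pieri rule. We index them by cores:
$$S_\kappa=s^{(k)}_{\mathfrak p(\kappa)}.$$
This function is homogeneous of degree $\deg\kappa:=|\partial\kappa|$.

A core *splits* if its boundary is disconnected, where cells are adjacent when they share an edge. Each connected component of $\partial\kappa$ is a translate of the boundary of a core. These cores are the *components* of $\kappa$.

**Theorem 1 (Denton [D]).** *If a core $\kappa$ has components $\kappa^1,\dots,\kappa^r$, then*
$$S_\kappa=S_{\kappa^1}\cdots S_{\kappa^r}.$$

**Previous work.** The only earlier proof I know is Denton's [D, §5], which takes place in the affine nil-Coxeter algebra. It uses canonical decompositions of arbitrary affine permutations, a generalized Pieri rule for their codes, and a case analysis of descents in products of cyclically increasing and decreasing elements. It also uses the nonnegativity of the nil-Coxeter coefficients of $k$-Schur functions, which comes from the geometry of the affine Grassmannian [L08]. Konvalinka [K, Open Problem 8.8] asked for a simpler proof and proposed using residue tables to find one.

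**What is new.** We prove Theorem 1 in full by bounding the support of an *arbitrary* product of two $k$-Schur functions (Lemma 2). The argument is all in Section 3. It needs no nil-Coxeter algebra, positivity theorem or residue tables, and no result of [D]. Its inputs are three basic properties of $k$-Schur functions, all of which Denton also uses, and one classical fact about cores, which we reprove in Section 4.

The last two sections are not needed for Theorem 1. Section 5 derives the $k$-rectangle property from Lemma 2. Section 6 gives a short direct proof of the other principal result of [D], on canonical decompositions and $k$-codes.

## 2. Standard facts

The first three facts are due to Lapointe and Morse [LM05, LM07]; see also [LLMSSZ, Chapter 2].

**(P) Pieri rule.** *For $1\le r\le k$, the product $h_rS_\kappa$ is a sum of functions $S_\rho$ such that $\rho\supseteq\kappa$ and $\rho/\kappa$ has at most one cell in each column.*

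This is part of the $k$-Pieri rule as stated for cores. We will not need to know which such $\rho$ occur.

**(T) Triangularity.** *The function $s^{(k)}_\lambda$ equals $h_\lambda$ plus an integer combination of $h_\mu$, where $\mu$ is $k$-bounded and strictly dominates $\lambda$. Equivalently, the same holds with the two bases exchanged.*

**(C) Conjugation** [LM07, Theorem 38]. *The ring automorphism $\omega\colon h_r\mapsto e_r$ sends $S_\kappa$ to $S_{\kappa'}$.*

**(M) Monotonicity.** *If $\rho\subsetneq\kappa$ are cores, then $\deg\rho<\deg\kappa$.*

The operation $\cup$ is strictly increasing in each argument for dominance order, because $(\lambda\cup\mu)'=\lambda'+\mu'$ and conjugation reverses dominance. Since $h_\lambda h_\mu=h_{\lambda\cup\mu}$, fact (T) gives the usual leading term:
$$s^{(k)}_{\lambda\cup\mu}\ \text{ has coefficient $1$ in }\ s^{(k)}_\lambda s^{(k)}_\mu. \tag{1}$$

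## 3. Proof of Theorem 1

For partitions $\alpha$ and $\beta$, put
$$\alpha*\beta=(\alpha_1+\beta_1,\ \dots,\ \alpha_{\ell(\alpha)}+\beta_1,\ \beta_1,\ \beta_2,\ \dots).$$
Its diagram is a rectangle with $\ell(\alpha)$ rows and $\beta_1$ columns, with a copy of $\alpha$ to its right and a copy of $\beta$ below it. We say that $S_\rho$ *occurs* in a function if its coefficient there is nonzero.

**Lemma 2.** *Let $\alpha,\beta$ be any cores. If $S_\rho$ occurs in $S_\alpha S_\beta$, then*
$$\rho_{\ell(\alpha)+i}\le\beta_i\qquad\text{and}\qquad \rho_i\le\alpha_i+\beta_1\qquad\text{for all } i\ge1.$$
*In particular, $\rho\subseteq\alpha*\beta$.*

*Proof.* A partition dominating $\mathfrak p(\alpha)$ has at most $\ell(\alpha)$ parts. So by (T), $S_\rho$ occurs in $h_\mu S_\beta$ for some $k$-bounded $\mu$ with at most $\ell(\alpha)$ parts. By (P), each factor of $h_\mu$ lengthens each column by at most one. Hence
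$$\rho'_j\le\beta'_j+\ell(\alpha)\qquad\text{for all } j. \tag{2}$$
This is the first inequality, read by columns.

By (C), $S_{\rho'}$ occurs in $S_{\beta'}S_{\alpha'}$. Applying (2) to this product gives $\rho_i\le\alpha_i+\ell(\beta')=\alpha_i+\beta_1$. ∎

*Proof of Theorem 1.* We may assume $r\ge2$. We first unwind the definition of splitting.

The boundary $\partial\kappa$ is a skew shape, since hook lengths decrease along rows and columns. It meets every row of $\kappa$: if the last cell of a row has hook length $h$, the cells below it have hook lengths $h-1,\dots,1$, which forces $h<n$. Likewise it meets every column. Its connected components therefore run from northeast to southwest and touch corner to corner.

Cutting after the first component writes $\kappa=\alpha*\beta$, with no boundary cell in the rectangle. Cells in the copies of $\alpha$ and $\beta$ have the same hooks in $\kappa$ as in $\alpha$ and $\beta$. So, numbering the components from the top, $\alpha=\kappa^1$, $\beta$ is a core with components $\kappa^2,\dots,\kappa^r$, and
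$$\mathfrak p(\kappa)=\mathfrak p(\alpha)\cup\mathfrak p(\beta).$$

Now let $S_\rho$ occur in $S_\alpha S_\beta$. Then $\deg\rho=\deg\kappa$ by homogeneity, and $\rho\subseteq\kappa$ by Lemma 2. Thus $\rho=\kappa$ by (M), and its coefficient is $1$ by (1). Hence $S_\kappa=S_\alpha S_\beta$, and induction on $r$ finishes the proof. ∎

**Remark.** Playing (T) against (C) is an idea of Lapointe and Morse, who use it in [LM07] to show that $s^{(k)}_\lambda=s_\lambda$ for large $k$. Here it matters that we compare cores by containment, since dominance alone is too weak.

For example, take $k=3$, $\alpha=(2)$ and $\beta=(1,1)$, so that $\kappa=(3,1,1)$ and $\mathfrak p(\kappa)=(2,1,1)$. The core $\rho=(2,2)$ has the right degree. Moreover $\mathfrak p(\rho)$ dominates $\mathfrak p(\kappa)$ and $\mathfrak p(\rho')$ dominates $\mathfrak p(\kappa')$. Lemma 2 excludes it because $\rho\not\subseteq\kappa$.

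## 4. A direct proof of (M)

Fact (M) is classical: containment of cores is the Bruhat order on affine Grassmannian permutations, and degree is length (Misra–Miwa and Lascoux; see [LM05]). We include an elementary proof so that nothing rests on this identification.

Encode a partition $\kappa$ by the set $B(\kappa)=\{\kappa_i-i: i\ge1\}$. The hook lengths in row $i$ are the numbers $b-a$, where $b=\kappa_i-i$ and $a<b$ runs over the integers outside $B(\kappa)$. In particular, $\kappa$ is a core exactly when $B(\kappa)$ is closed under subtracting $n$.

Let $\rho\subsetneq\kappa$ be cores, and let $x$ and $y$ be the indicator functions of $B(\rho)$ and $B(\kappa)$. Let $D_t$ count the cells $(i,j)$ of $\kappa/\rho$ with $j-i=t$. Adding such a cell moves an element of $B$ from $t-1$ to $t$, so
$$y_t-x_t=D_t-D_{t+1}.$$
We have $\deg\kappa=\sum_{0\le b-a<n}(1-y_a)y_b$, and similarly for $\rho$. Subtracting and telescoping gives
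$$
\begin{aligned}
\deg\kappa-\deg\rho
&=\sum_{0\le b-a<n}\big[(1-y_a)(y_b-x_b)-(y_a-x_a)x_b\big]\\
&=\sum_a(1-y_a)(D_a-D_{a+n})+\sum_b x_b\,(D_{b+1}-D_{b+1-n})\\
&=\sum_t D_t\,(y_{t-n}-y_t)+\sum_t D_{t+1}\,(x_t-x_{t+n}).
\end{aligned}
$$
All these sums have finitely many nonzero terms. Every term in the last line is nonnegative, because $\kappa$ and $\rho$ are cores.

Since $x\ne y$ and $\sum_t(y_t-x_t)=0$, there is a largest $t$ with $x_t=1$ and $y_t=0$. For this $t$ we have $D_{t+1}=D_t+1>0$. Also $y_{t+n}=0$, so $x_{t+n}=0$ by maximality of $t$. The term $D_{t+1}(x_t-x_{t+n})$ is therefore positive. ∎

## 5. The $k$-rectangle property

In [D], splitting is treated as a rule distinct from the following theorem of Lapointe and Morse. Both follow from Lemma 2.

**Corollary 3** ([LM07, Theorem 40]). *Let $R=(a^b)$ with $a,b\ge1$ and $a+b=n$. Then $s^{(k)}_R\,s^{(k)}_\lambda=s^{(k)}_{R\cup\lambda}$ for every $k$-bounded $\lambda$.*

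*Proof.* Let $\kappa$ and $\sigma$ be the cores with $\mathfrak p(\kappa)=\lambda$ and $\mathfrak p(\sigma)=R\cup\lambda$. Both $\kappa_i-i$ and $\kappa_i-i-n$ lie in $B(\kappa)$, and exactly $n-1-\lambda_i$ elements of $B(\kappa)$ lie strictly between them. Thus $\kappa_i-i-n$ is the element with index $i+n-\lambda_i$, which gives
$$\kappa_i=\lambda_i+\kappa_{i+n-\lambda_i}.$$
The same recurrence relates $\sigma$ to $R\cup\lambda$.

Let $p$ be the number of parts of $\lambda$ greater than $a$. Descending induction on $i$ gives, in turn:

- For $i>p+b$: $\ \sigma_i=\kappa_{i-b}$.
- For $p<i\le p+b$: $\ \sigma_i=a+\sigma_{i+b}=\kappa_i+a$.
- For $i\le p$: $\ \sigma_i=\lambda_i+\sigma_{i+n-\lambda_i}=\kappa_i+a$, since $i+n-\lambda_i\le p+b$.

The rectangle $R$ is a core with $\mathfrak p(R)=R$. Suppose $S_\rho$ occurs in $S_RS_\kappa$. Lemma 2, applied with the factors in both orders, gives $\rho_{i+b}\le\kappa_i$ and $\rho_i\le\kappa_i+a$ for all $i$. So $\rho\subseteq\sigma$, and (M) and (1) finish the proof as before. ∎

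## 6. Canonical decompositions and $k$-codes

The other principal result of [D] also has a short proof. The statement is not new: the code below is the affine inversion table of Björner and Brenti [BB96], and, as Denton notes, the decomposition is implicit in Lam [L06, Theorem 13]. Starting from the inversion table avoids the two-row moves of [D].

View an affine permutation $x\in\tilde S_n$ as a sequence $(x(j))_{j\in\mathbb Z}$ with $x(j+n)=x(j)+n$. Right multiplication by the generator $s_i$ swaps the entries in positions $i$ and $i+1$, periodically. It increases the length exactly when $x(i)<x(i+1)$ [BB05, §8.3].

For $A\subsetneq\mathbb Z/n$, let $d_A$ be the product of the $s_i$ with $i\in A$, where $s_{i+1}$ stands to the left of $s_i$ whenever both appear. A *decomposition* of $x$ is a length-additive factorization $x=d_{A_m}\cdots d_{A_1}$ with all $A_j$ nonempty. It is *maximal* if $(|A_1|,|A_2|,\dots)$ is lexicographically largest. A *$k$-code* is a function $\mathbb Z/n\to\mathbb Z_{\ge0}$ with at least one zero.

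Define
$$c_i(x)=\#\{j\le i: x(j)>x(i+1)\}\qquad(i\in\mathbb Z/n).$$
Call an entry a *record* if it exceeds all entries to its left. Then $c_i(x)=0$ exactly when $x(i+1)$ is a record. An entry $x(j)$ maximizing $x(j)-j$ is a record, so $c(x)$ is a $k$-code.

**Theorem 4** ([D, §3]). *Every affine permutation $x$ has a unique maximal decomposition, given by*
$$A_j=\{\,i-j+1: c_i(x)\ge j\,\}. \tag{3}$$
*The map $x\mapsto c(x)$ is a bijection onto the set of $k$-codes. The maximal decompositions are exactly the finite sequences of nonempty proper subsets with $A_{j+1}\subseteq A_j-1$.*

*Proof.* Given $A\subsetneq\mathbb Z/n$, divide the positions into blocks by cutting between $i$ and $i+1$ whenever $i\notin A$. Then $x=yd_A$ is obtained from $y$ by moving the last entry of each block to the front of that block. The product is length-additive exactly when each moved entry is the largest in its block. In that case no other entry of $x$ is a record, so
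$$A\subseteq\operatorname{supp}c(x). \tag{4}$$

Next, for any $x=yd_A$,
$$\operatorname{supp}c(x)=A\iff\operatorname{supp}c(y)\subseteq A-1. \tag{5}$$
The left side says that the records of $x$ are exactly the moved entries. The right side says that every moved entry is a record of $y$. Both mean that each moved entry exceeds all other entries of its own block and of all earlier blocks.

When these conditions hold, the product is length-additive, and each unmoved entry gains exactly one larger entry on its left. Hence
$$c_{i-1}(y)=\max(c_i(x)-1,\,0)\qquad\text{for all } i. \tag{6}$$

So $A_1=\operatorname{supp}c(x)$ is a possible choice in a decomposition of $x$, and by (4) it contains every other choice. Iterating with (6) proves uniqueness and (3). In particular, $c(x)$ determines $x$.

For surjectivity, induct on the sum of the entries of a code $c$. The zero code comes from the identity. If $c\neq0$, put $A=\operatorname{supp}c$ and choose $y$ with $c_{i-1}(y)=\max(c_i-1,0)$ for all $i$. Then (5) and (6) give $c(yd_A)=c$.

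Finally, $A_{j+1}\subseteq A_j-1$ says that the proper subsets $A_j+(j-1)$ decrease with $j$. Equivalently, they are the sets $\{i:c_i\ge j\}$ for some $k$-code $c$. ∎
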